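# Polynomial identities for sums of Lie algebras with a solvable summand

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Lie algebra of characteristic zero which is the sum of a solvable subalgebra and a subalgebra with a polynomial identity satisfies a polynomial identity. No finiteness conditions are imposed. The second summand may be just a subspace, and the first may be an extension of a solvable ideal by a finite-dimensional algebra. The proof combines the Jordan algebras attached to ad-nilpotent elements with a normal form for linear families of derivations.

## 1. Introduction

Let a Lie algebra $L$, of any dimension, be the sum of two subalgebras,
$$L=A+B .$$
One asks which properties of the summands survive in $L$. If $A$ and $B$ are abelian, Itô's computation [It] shows that $L$ is metabelian. If they are nilpotent, $L$ is finite-dimensional and the characteristic is not 2, then $L$ is solvable (see [Pa, Zu1]). Solvability itself does not survive, since $\mathfrak{sl}_2$ is the sum of two Borel subalgebras.

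A natural weaker property is to satisfy a nonzero polynomial identity, or briefly to be *PI*. Beidar and Mikhalev [BM] asked whether a sum of two associative PI rings is PI, and Kępczyk [Ke] proved that it is. As is pointed out in [FK], no such theorem is known for Lie algebras. In infinite dimension there are results under strong restrictions on both summands, for example when both have finite-dimensional derived algebras [Pe]. Zusmanovich [Zu2, Question 4] asked whether at least a sum of two nilpotent Lie algebras is PI.

We solve the problem in characteristic zero when one summand is solvable and the other is an arbitrary PI algebra. This contains, in characteristic zero, the answer to the question of [Zu2]. The case of two arbitrary PI summands is not settled here.

The main results (Theorems 1 and 2) are stated in the next section. They are reduced there to the study of an abelian ideal $V$ of $A$. Section 3 shows that certain ad-nilpotent elements generate ideals without free subalgebras. This is used in Section 4 to treat the case in which $V$ acts nilpotently. Section 5 concerns graded algebras satisfying an identity on generic weights, and Section 6 completes the proof. Some consequences are listed in Section 7.

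## 2. Admissible actions and minimal classes

**Theorem 1.** *Let $L=A+B$ be a Lie algebra over a field of characteristic zero. Assume that $A$ is a subalgebra with a solvable ideal of derived length at most $s$ and codimension at most $q<\infty$, and that $B$ is a subspace on which a nonzero Lie polynomial $f_0$ vanishes. Then $L$ satisfies a nonzero identity depending only on $s$, $q$ and $f_0$.*

Identities can be multilinearized, and multilinear identities are preserved by extension of scalars. From now on the ground field $k$ is therefore algebraically closed and uncountable. We write $\hat x=\operatorname{ad}x$, and $\hat L^{\le m}X$ for the span of all $\hat y_1\cdots\hat y_ix$ with $0\le i\le m$, $y_j\in L$, $x\in X$. A class of algebras is *PI* if its members have a common nonzero identity.

**Definition 1.** Let $f$ be a nonzero multilinear Lie polynomial of degree $d\ge2$. An action of a Lie algebra $A$ on $L$ by derivations is *$f$-admissible* if there is a linear map $\pi:L\to A$ such that, in $A\ltimes L$,
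$$f(x_1+\pi x_1,\dots,x_d+\pi x_d)=f(\pi x_1,\dots,\pi x_d)\qquad(x_i\in L).\tag{1}$$
A class $\mathfrak A$ of Lie algebras has the *sum property* if, for every $f$, the algebras carrying an $f$-admissible action of a member of $\mathfrak A$ form a PI class.

**Theorem 2.** *Let $\mathfrak A$ be closed under isomorphisms and ultraproducts and have the sum property. Then the class of algebras $A$ with an abelian ideal $V$ such that $A/V\in\mathfrak A$ has the sum property.*

*Proof of Theorem 1 from Theorem 2.* Let $f$ be a multilinear polynomial vanishing on $A$ and on $B$, and choose $\pi$ with $x+\pi x\in B$. Applying the addition homomorphism $A\ltimes L\to L$, we see that the adjoint action of $A$ is $f$-admissible. By induction on $s$, it suffices to show that the algebras of dimension at most $q$ have the sum property.

For these algebras $f$ vanishes on $\ker\pi$, which has codimension at most $q$. Put $n=dq+1$ and alternate
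$$\operatorname{ad}f(x_{11},\dots,x_{1d})\cdots\operatorname{ad}f(x_{n1},\dots,x_{nd})\,y$$
in each column of variables. The result is a nonzero polynomial. Substitute elements of a basis extending a basis of $\ker\pi$. By alternation, we may assume that each column has at most $q$ entries outside $\ker\pi$. Then every term has a row inside $\ker\pi$ and vanishes. $\square$

To prove Theorem 2, fix $f$ and let $\mathcal K$ be the class of triples $(A,V,L)$, where $A$ and $V$ are as in the theorem and $A$ acts $f$-admissibly on $L$. The word PI will refer to $L$. The class $\mathcal K$ is closed under ultraproducts and under *subquotients*, that is, passage to $A$-invariant subalgebras of $L$ and to quotients by $A$-invariant ideals. For a quotient, compose $\pi$ with a linear section. The triples with $VL=0$ form a PI class by hypothesis.

A *$V$-polynomial* $\phi$ is a Lie polynomial in expressions $v_{i_1}\cdots v_{i_n}x_j$, $n\geq 0$, where the commuting variables $v_i$ range over $V$. The span $\phi(L)$ of its values is $A$-invariant, since
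$$a\,\phi(v,x)=\tfrac{d}{dt}\,\phi(v+t[a,v],\,x+t\,ax)\big|_{t=0}.$$
For an ordinary Lie polynomial $g$, the span $g(L)$ is an ideal.

By a free subalgebra we mean one of rank at least two. Every nonzero ideal of such an algebra contains a free subalgebra. Hence the absence of free subalgebras is preserved by extensions, quotients and directed unions. So $L$ has a largest ideal without free subalgebras, which we denote by $\operatorname{Rad}L$.

The use of free subalgebras in the next lemma follows [KP, Zu2].

**Lemma 1.** *Let $\mathcal C\subset\mathcal K$ be closed under ultraproducts and subquotients and not be PI. Then it contains a class $\mathcal M$ with the same three properties such that, for every $V$-polynomial $\phi$ not vanishing on $\mathcal M$:*

*(a) the members of $\mathcal M$ with $\phi(L)=0$ form a PI class;*

*(b) there are a nonzero multilinear $g$ and an integer $m$ such that $g(L)\subset\hat L^{\le m}\phi(L)$ throughout $\mathcal M$;*

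*(c) $\phi(L)\not\subset\operatorname{Rad}L$ for some member of $\mathcal M$.*

We call such a class *minimal*.

*Proof.* Consider the sets of $V$-polynomials whose vanishing defines a non-PI subclass of $\mathcal C$. Ultraproducts show that the union of a chain of such sets is again such a set. A maximal one defines $\mathcal M$, and (a) follows.

By (a), some nonzero multilinear $g$ takes its values in the ideal generated by $\phi(L)$ for every member. If no $m$ worked in (b), an ultraproduct of counterexamples for $m=1,2,\dots$ would contradict this.

Any finitely many nonzero Lie polynomials are simultaneously nonzero at some tuple in some member. Thus some ultraproduct contains a free algebra $F$ of infinite rank. The ideal generated by $\phi(L)$ then contains $g(F)$, which gives (c). $\square$

**Lemma 2.** *Let $\mathcal M$ be minimal. Suppose that each member has a subspace $X\subset L$, and that these subspaces satisfy a common nonzero multilinear identity $h$. Then there is $j$ such that every $V$-polynomial $\phi$ with $\hat L^{\le j}\phi(L)\subset X$ throughout $\mathcal M$ vanishes on $\mathcal M$.*

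*Proof.* Put $X_j=\{x:\hat L^{\le j}x\subset X\}$. If the assertion fails, Lemma 1(b) gives, for every $j$, a nonzero multilinear $g_j$ and an integer $m(j)$ with $g_j(L)\subset\hat L^{\le m(j)}X_j$.

Let $n=\deg h$, $j_n=0$ and $j_{i-1}=j_i+m(j_i)$. Let $P$ be the ideal $\bigcap_{i=1}^ng_{j_i}(L)$. We claim that $h$ vanishes when its first $i$ arguments lie in $X_{j_i}$ and the others lie in $P$. This is clear for $i=n$. To pass from $i$ to $i-1$, write the $i$-th argument as an element of $\hat L^{\le m(j_i)}X_{j_i}$ and apply repeatedly
$$h(\dots,[y,x_i],\dots)=[y,h(x_1,\dots,x_n)]-\sum_{l\ne i}h(\dots,[y,x_l],\dots).$$
The first $i-1$ arguments stay in $X_{j_i}$ and the last $n-i$ stay in $P$, so all terms vanish.

Thus $h(P)=0$. But $P$ contains the values of the commutator of $g_{j_1},\dots,g_{j_n}$, written in disjoint variables. So $\mathcal M$ is PI, a contradiction. $\square$

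## 3. Jordan elements with polynomial identities

Let $D$ be a derivation of $L$ with $D^{n+1}=0$, $n\ge1$. Expanding $D^{2n}[x,y]$ and $(\operatorname{ad}D)^{2n}(\hat x^2)$, we get
$$[D^nL,D^nL]=0,\qquad \operatorname{ad}(D^nx)^2=(-1)^nD^n\hat x^2D^n.\tag{2}$$
Thus $W=D^nL$ is an *abelian inner ideal*: $[W,W]=0$ and $[W,[W,L]]\subset W$. This goes back to Kostrikin; see [FL]. The elements of $W$ are *Jordan elements*, that is, they satisfy $\hat e^3=0$.

In a Jordan algebra, $R_a$ is multiplication by $a$, $U_{a,b}=R_aR_b+R_bR_a-R_{ab}$ and $U_a=U_{a,a}$. A Jordan algebra is PI if it satisfies an identity which fails in some special Jordan algebra. An algebra is *strongly prime* if it is prime and has no nonzero element with $\hat x^2=0$ (in the Jordan case, with $U_x=0$). We need four known results.

**(J1)** [FGG] If $e$ is a Jordan element, then $L_e=L/\ker\hat e^2$ is a Jordan algebra, with
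$$\bar x\bullet\bar y=\tfrac12\overline{[[x,e],y]},\qquad U_{\bar x}\bar y=\tfrac14\overline{\hat x^2\hat e^2y}.$$

**(J2)** [GG, FL] If $L$ is strongly prime and $e\ne0$ is a Jordan element, then $L_e$ is strongly prime, and $\hat e^2N\neq0$ for every nonzero ideal $N$.

**(J3)** [Ze] A nonzero strongly prime Jordan PI algebra has nonzero centre. Its central localization is central simple, and is either finite-dimensional or the algebra of a nondegenerate symmetric bilinear form.

**(J4)** [CSUW, Theorem 4.1], based on [ZK]. A Lie algebra over a field $K$ of characteristic not 2 generated by finitely many *extremal* elements, that is, elements with $\hat x^2L\subset Kx$, is finite-dimensional.

We regard $\hat e^2$ also as an injective map $L_e\to L$. By (2) and by expanding $\hat e^3[x,y]=0$,
$$\operatorname{ad}(\hat e^2a)^2y=4\hat e^2U_a\bar y,\qquad 2\hat e^2R_{\bar x}=\operatorname{ad}[e,x]\,\hat e^2 .\tag{3}$$
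A Jordan element $e$ will be called a *PI element* if $L_e$ is PI. For related results on 3-graded Lie algebras see [MP].

**Theorem 3.** *Every PI element of a Lie algebra $L$ lies in $\operatorname{Rad}L$.*

*Proof.* Suppose that two elements of the ideal generated by a PI element $e$ generate a free subalgebra. In $L((t))$ the element
$$t^{-s}(\exp t\hat x_1-1)\cdots(\exp t\hat x_s-1)\,e$$
is a sum of PI elements. It lies in $L[[t]]$ and has constant term $\hat x_1\cdots\hat x_se$. Lifts of free generators are free generators. So we may replace $L$ by a $k$-algebra which is generated by finitely many PI elements $e_i$ and contains a free subalgebra $F$.

Factor out an ideal maximal among those meeting $F$ trivially. Now every nonzero ideal contains a free subalgebra, and $L$ is prime. The span of the elements with $\hat x^2=0$ is invariant under the automorphisms $\exp t\hat e_i$, so it is an ideal. It is zero by (J4). Hence $L$ is strongly prime.

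Let $e$ be a nonzero generator and $J=L_e$. Let $C$ be the centre of $J$ and $K$ the algebraic closure of its field of fractions. By (J2) and (J3), $J$ embeds in $\tilde J=K\otimes_CJ$. This algebra has a nondegenerate trace form $\tau$ and is spanned by its elements $c$ of rank one, for which $U_ca=\tau(c,a)c$. The formula $U_cU_aU_c=U_{U_ca}$ gives
$$U_cU_{a,b}\,c=\tau(c,a)\,\tau(c,b)\,c.\tag{4}$$

Let $M$ be the unital associative algebra generated by the $\hat e_i$. For $w\in M$ define $T(w):J\to J$ by $T(w)a=\overline{w\hat e^2a}$. We claim that $T(w)$ is $C$-linear. Consider the automorphisms
$$g=\exp(t_1\hat e_{i_1})\cdots\exp(t_N\hat e_{i_N}),\qquad t_j\in k,$$
and put $T=T(g)$. By (J1) and (2), $U_{Ta,Tb}=TU_{a,b}T(g^{-1})$. Hence $U_{T\kappa a,Tb}=U_{Ta,T\kappa b}$ for $\kappa\in C$. Fix $c\neq0$ of rank one and put $P(a)=\tau(c,Ta)$. This is a polynomial in $K[t_1,\dots,t_N]$ of degree at most $2N$, and by (4)
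$$P(\kappa a)P(b)=P(a)P(\kappa b).$$

Choose $x\in L$ with $\tau(c,U_{\bar x}J)\ne0$. Choose the sequence $i_1,\dots,i_N$ so that the span of the coefficients of $g$ contains both $w$ and $\hat x^2$. Since $T(\hat x^2)=4U_{\bar x}$, we have $P\neq0$. Therefore $P(\kappa a)=\varphi P(a)$ for a rational function $\varphi$ independent of $a$. All the $\varphi^mP(a)=P(\kappa^ma)$ are polynomials of degree at most $2N$, so $\varphi\in K$. As $U_{\bar x}$ is $C$-linear, $\varphi=\kappa$. Thus $\tau(c,T(w)\kappa a)=\kappa\,\tau(c,T(w)a)$ for all $c$, which proves the claim.

Consider the nonzero ideal $I=M\hat e^2L$ and the map
$$I\to\operatorname{Hom}_k(M,J),\qquad y\mapsto(w\mapsto\overline{wy}).$$
It is injective by (J2), and by the claim its image is a $C$-submodule. So $I$ is a torsion-free $C$-module on which $M$ acts $C$-linearly, and the maps $\hat e^2:J\to I$ and $I\to J$ are $C$-linear. In particular $I$ embeds in the Lie $K$-algebra $\tilde I=K\otimes_CI$.

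By (3), the elements $\hat e^2c$ with $c$ of rank one are extremal in $\tilde I$. Their images under the automorphisms $g$ span $\tilde I$. By (J4), $\tilde I$ is locally finite-dimensional over $K$. Then every finitely generated subalgebra of $I$ is PI, although $I$ contains a free subalgebra. $\square$

## 4. Commuting nilpotent derivations

We want to replace the single derivation in (2) by a space of commuting derivations. There are two obstructions, and both are spanned by PI elements.

**Lemma 3.** *Let $N$ be a space of commuting derivations of $L$ with $N^{n+1}=0$, $n\ge1$. Then $[N^nL,N^nL]\subset\operatorname{Rad}L$.*

*Proof.* By polarization it suffices to consider $z(x,y)=[D^nx,D'^ny]$ with $D,D'\in N$. Put $W=D^nL$ and $W'=D'^nL$. Both are killed by $N$. Since $D^nD'=0$,
$$z(x,y)=D^n[x,D'^ny]=(-1)^nD^n[D'^nx,y]=(-1)^{n+1}z(y,x).$$
In particular $[W,W']\subset W\cap W'$.

Fix $e=D^nc$, $e'=D'^nc'$ and $z=[e,e']$. By (2), $\hat e^2W'=0$ and $\hat e'^2W=0$. Expanding $(\operatorname{ad}\hat e')^2(\hat e^2)$ gives $\hat z^2=-\hat e'\hat e^2\hat e'$. For $w\in L$ put
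$$b=[e',w],\qquad\rho(w)=\operatorname{ad}[e,b].$$
If $u\in W'$, then $\hat e^2[b,u]=0$, that is, $\rho(w)[e,u]=-\frac12[\hat e^2b,u]$. Writing $-\frac12\hat e^2b=D^nc^w$, we obtain
$$\rho(w)z(c,y)=z(c^w,y)\quad(y\in L),\qquad \rho(w)z=-\tfrac12\hat z^2w.\tag{5}$$

Next we show that
$$\rho(w)^2=\rho(w\bullet w)\ \text{ on }W\cap W',\qquad\text{where } w\bullet w=\tfrac12[[w,z],w].\tag{6}$$
Let $u\in W\cap W'$. Apply $(\operatorname{ad}\hat e)^2(\hat b^2)$ to $u$. Since $u$ commutes with $e$ and $\hat e^2b$, and $[\hat e^2b,b]=[e,\hat b^2e]$, we get
$$2\rho(w)^2u=\hat e^2\hat b^2u-[[e,\hat b^2e],u].$$
Now apply $D^n(\operatorname{ad}\hat e')^2(\hat w^2)$ to $a\in W$. The operator $\operatorname{ad}(\hat e'^2w)$ commutes with $D$ and preserves $W$, and $D^n[L,W]=0$. This leaves
$$D^n\hat b^2a=-D^n\hat e'\hat w^2\hat e'a .$$
For $a=u$ we get $\hat e^2\hat b^2u=0$. For $a=e$ we get $D^n\hat b^2e=D^n\hat e'\hat w^2z$. By the polarized form of (2), $[[e,y],u]$ depends only on $D^ny$, and (6) follows.

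If $n$ is odd, the values of $z(\cdot,\cdot)$ are spanned by the elements $z(c,c)$. If $n$ is even, then $z(c,c')=z(c',c'')=z(c'',c)$ for $c''=-c-c'$. So it suffices to consider elements of the form
$$z=z(c_1,c_2)=z(c_2,c_3)=z(c_3,c_1).$$
Let $\rho_i$ be the map attached to $(c_i,c_{i+1})$, with indices modulo 3. We use an argument of Eckmann–Hilton type. Computing $z(c_i^w,c_{i+1}^{w'})$ from (5) in two ways gives
$$\rho_i(w)\rho_{i+1}(w')z=\rho_{i+1}(w')\rho_i(w)z .$$
As $\rho_i(w)z$ does not depend on $i$, the expressions $m_i(w,w')=\rho_i(w)\rho_i(w')z$ satisfy $m_i(w,w')=m_{i+1}(w',w)$. Three applications show that $m_1$ is symmetric.

Together with (5) and the polarization of (6), this gives $\rho_1(w)\hat z^2=\hat z^2R_{\bar w}$ on $L_z$. By (6) again, $L_z$ satisfies $R_a^2=R_{a^2}$. So $z$ is a PI element, and Theorem 3 applies. $\square$

**Lemma 4.** *Let $e$ be a Jordan element and $D$ a derivation with $De=0$ and $D^2\hat e^2=0$. Then $D\hat e^2L\subset\operatorname{Rad}L$.*

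*Proof.* The derivation $D$ induces a derivation $\delta$ of $J=L_e$ with $\delta^2=0$. We write the product of $J$ as juxtaposition and use the standard identities
$$R_cU_a+U_aR_c=2U_{ca,a},\qquad R_aR_bR_a=R_{ab}R_a\ \text{ if }a^2=0.\tag{7}$$
From $\delta^2=0$ we get $(\delta J)(\delta J)=0$, $\ y\,\delta w\in\ker\delta$, and $y\,\delta w\equiv-w\,\delta y$ modulo $\delta J$.

Fix $x\in J$ and put $a=\delta x$. The derivation $\partial=[R_a,R_x]$ commutes with $\delta$, and
$$\varepsilon:=\partial\delta=-R_a^2=-\tfrac12U_a .$$
By (7), $R_a^3=0$ and $\partial R_a^2=R_{ax}R_a^2$. The last operator is zero, because $ax$ and $R_a^2J$ lie in $\delta J$. Thus $\partial^2\delta=0$.

Linearizing this equality in $x$ gives $\partial U_{b,a}+U_{b,a}\partial=0$ for $b\in\delta J$. Take $b=ca=\delta(cx)$ with $c\in\ker\delta$. Then (7) gives $\partial R_c\varepsilon+\varepsilon R_c\partial=0$. The two terms are equal, since $\delta$ commutes with $R_c$. Hence $\partial R_c\varepsilon=0$, that is, $(\partial c)(\varepsilon y)=0$ for all $y$.

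For $c=z\,\delta w$ we have $\partial c\equiv z\,\varepsilon w-w\,\varepsilon z$ modulo $\delta J$. So the expression
$$\theta(y,z,w)=R_{\varepsilon y}R_{\varepsilon z}w$$
is symmetric in $z$ and $w$. It is also symmetric in $y$ and $z$. Indeed, let $\Delta=[R_y,R_z]$ and $b=\Delta a$, so that $ab=0$. Computing $(\operatorname{ad}\partial)^2(\operatorname{ad}\delta)^2\Delta$ in two ways and using (7), we get
$$[R_{\varepsilon y},R_{\varepsilon z}]=\varepsilon\Delta\varepsilon=R_a^2(R_bR_a+R_aR_b+R_a^2\Delta)=0 .$$
Thus $U_{\varepsilon y,\varepsilon z}w=2\theta(y,z,w)$ is totally symmetric.

Every element of $D\hat e^2L$ is a Jordan element of the form $u=\hat e^2a$, with $a$ as above. By (2) and (3),
$$\hat u^2\hat y^2\hat u^2w=64\,\hat e^2U_{U_a\bar y}\bar w\qquad(y,w\in L).$$
Hence $U_{y,z}w$ is totally symmetric in $L_u$. So $u$ is a PI element, and Theorem 3 applies. $\square$

**Theorem 4.** *For every $c$, the triples in $\mathcal K$ with $V^cL=0$ form a PI class.*

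*Proof.* Otherwise they contain a minimal class $\mathcal M$. Let $n$ be the least integer such that $V^{n+1}L=0$ on $\mathcal M$. Then $n\ge1$. Put
$$W_0=V^nL,\qquad W_{i+1}=W_i+[W_i,[W_i,L]].$$
These subspaces, and the brackets of them used below, are spanned by values of fixed $V$-polynomials. By Lemma 1(c), any of them which lies in $\operatorname{Rad}L$ throughout $\mathcal M$ is zero.

We show by induction that $W_i$ is abelian and is spanned by Jordan elements $e$ with $\hat e^2L\subset W_i$. For $i=0$ this follows from (2) and Lemma 3. Let $e_1,e_2,e_3$ be such elements of $W_i$. They commute and $\hat e_j^2\hat e_l=0$. So Lemma 4 applies to $e=e_1+e_2$ and $D=\hat e_3$, and gives $\hat e_1\hat e_2\hat e_3L\subset\operatorname{Rad}L$. Therefore $(\operatorname{ad}W_i)^3=0$. Now (2) and Lemma 3, applied to $N=\operatorname{ad}W_i$, give the assertion for $W_{i+1}$.

It follows that $W=\bigcup W_i$ is an $A$-invariant abelian inner ideal containing $V^nL$. Let $P$ be its normalizer in $L$. The subquotient $P/W$ is killed by $V^n$, so by Lemma 1(a) it satisfies a nonzero multilinear identity $g$.

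Let $e\in W$. Then $[e,L]\subset P$, and $P/W$ acts on $W\supset\hat e^2L$. By (3), $L_e$ satisfies $g(R_{x_1},\dots,R_{x_m})y=0$. This identity fails in the free special Jordan algebra, since its monomials ending in $y$ sum to $2^{-m}g(x_1,\dots,x_m)y$. By Theorem 3, $W\subset\operatorname{Rad}L$. Hence $V^nL=0$ on $\mathcal M$, contrary to the choice of $n$. $\square$

## 5. Generic identities of graded Lie algebras

A derivation $\xi$ acts on a $d$-linear map $\phi$ through its value and through each of its arguments:
$$\xi^{(0)}\phi=\xi\circ\phi,\qquad \xi^{(i)}\phi=-\phi(\dots,\xi x_i,\dots)\quad(1\le i\le d).$$
Operators with different upper indices commute. For binary products this calculus is used in [CGM, Section 4]. For $E\subset\{0,\dots,d\}$, with complement $E'$, put $\xi^E=\sum_{i\in E}\xi^{(i)}$. Then
$$\xi^Ef=-\xi^{E'}f.\tag{8}$$

Let $G=\bigoplus_{\lambda\in k}G_\lambda$ be a graded Lie algebra. The *rank* of a tuple of weights is the dimension of its $\mathbb Q$-span. The rank of a Lie monomial in homogeneous elements, called its letters, is the rank of their weights. The monomials of rank at least $r$ span a graded ideal $I^r$.

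**Lemma 5.** *(a) Let $\Gamma\subset k$ be a $\mathbb Q$-subspace containing the weight of a monomial $u$, but not the weights of all its letters. Then $u$ is a linear combination of monomials $[u',u'']$ in the same letters, with the weights of $u'$ and $u''$ outside $\Gamma$.*

*(b) A monomial of rank at least $r\ge1$ is a linear combination of elements $\psi(u_1,\dots,u_s)$. Here $\psi$ is a multilinear monomial, $s\le r+1$, and the $u_i$ are monomials which partition the letters and whose weights have rank $r$.*

*Proof.* (a) Let $u=[a,b]$. Either both weights lie outside $\Gamma$, or both lie in $\Gamma$. In the second case apply induction to a factor, say $a$, containing a letter with weight outside $\Gamma$, and use
$$[[a',a''],b]=[[a',b],a'']+[a',[a'',b]].$$

(b) Start with $s=1$. As long as the span $\Gamma$ of the weights of the $u_i$ has dimension less than $r$, split one of the $u_i$ by (a). This increases both $s$ and $\dim\Gamma$ by one. $\square$

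The next theorem is related to the selective nilpotency results of [KMS], where the polynomial is a commutator.

**Theorem 5.** *Suppose that $f(G_{\lambda_1},\dots,G_{\lambda_d})=0$ whenever no nonempty subfamily of $\lambda_1,\dots,\lambda_d$ has sum zero. Then $I=I^{d+1}$ is PI.*

*Proof.* For $\lambda\in k^d$ put $\lambda_0=-\sum_{i\ge1}\lambda_i$. Let $f_\lambda$ be the map equal to $f$ on $G_{\lambda_1}\times\dots\times G_{\lambda_d}$ and to zero on the other homogeneous tuples. Call a nonempty proper subset $E\subset\{0,\dots,d\}$ *null* for $\lambda$ if $\sum_{i\in E}\lambda_i=0$. Complements of null sets are null.

Let $h\in I_0$. We claim that, if $\lambda$ has at most $m$ null sets, then
$$\prod_{E\text{ null}}(\hat h^E)^{2^m-1}f_\lambda=0.\tag{9}$$
If there are no null sets, then $f_\lambda=0$. Otherwise let $S$ be null, and let $\Gamma$ be the $\mathbb Q$-span of $\lambda$. Since $\dim\Gamma\le d$, Lemma 5(a) expresses $h$ as a sum of brackets $[y,z]$ with $y\in G_\mu$, $z\in G_{-\mu}$, $\mu\notin\Gamma$. By (8),
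$$[\hat y,\hat z]^Sf=-\hat y^S\hat z^{S'}f+\hat z^S\hat y^{S'}f .$$
Hence $\hat h^Sf_\lambda$ is a sum of terms $\pm\hat y^{(i)}\hat z^{(j)}f_{\lambda'}$. Here exactly one of $i,j$ lies in $S$, and $\lambda'$ is obtained by adding $\mu$ to $\lambda_i$ and $-\mu$ to $\lambda_j$.

As $\mu\notin\Gamma$, a null set for $\lambda'$ contains both or neither of $i,j$. It is therefore null for $\lambda$ and different from $S$. By induction, (9) holds for $\lambda'$ with $m-1$ in place of $m$. Since $h$ has weight zero, (8) holds for $\hat h$ and $f_{\lambda'}$, so we may replace each $E$ containing $i$ and $j$ by $E'$. The resulting operator kills $f_{\lambda'}$, commutes with $\hat y^{(i)}\hat z^{(j)}$, and divides $\prod_{E\text{ null}}(\hat h^E)^{2^m-2}$. This proves (9).

Let $H$ be the derivation acting on $G_\lambda$ as multiplication by $\lambda$, and put
$$\Pi(\xi)=\prod_{\emptyset\ne S\subset\{1,\dots,d\}}(\xi^S)^N .$$
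If $S$ is null for $\lambda$, then $H^Sf_\lambda=0$. So, for $N$ large in terms of $d$, (8) and (9) give $\Pi(H+\hat h)f=0$ for all $h\in I_0$. This equality is polynomial in $h$, so it also holds for $h\in I_0[[t]]$.

Now let $y\in I$ and consider the family $H+t\hat y$. The derivation $H$ is invertible on $\bigoplus_{\lambda\ne0}I_\lambda$. As in the Poincaré–Dulac normal form, successive conjugations by $\exp(t^j\hat u_j)$, with $u_j\in I$, remove the components of nonzero weight. They bring the family to the form $H+\operatorname{ad}h(t)$ with $h(t)\in tI_0[[t]]$. Automorphisms preserve $f$, so
$$\Pi(H+t\hat y)f=0 .$$
The left side is a polynomial in $t$, and its top coefficient is $\Pi(\hat y)f$. This is a nonzero Lie polynomial in $y,x_1,\dots,x_d$, because the elements $\hat y^jx_i$ of a free Lie algebra freely generate a subalgebra. It vanishes on $I$. $\square$

## 6. The action of an abelian ideal

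We now prove Theorem 2. Suppose that $\mathcal K$ is not PI, and let $\mathcal M\subset\mathcal K$ be minimal. We first eliminate $\pi$ from (1).

**Lemma 6.** *For every triple in $\mathcal K$ and every $v\in V$,*
$$\prod_{\emptyset\ne S\subset\{1,\dots,d\}}(v^S)^d\,f=0\quad\text{on }L.$$

*Proof.* Let $F_S$ be obtained from $f$ by replacing $x_i$ with $\pi x_i$ for $i\in S$. By (1), $f=-\sum F_S$, the sum being over the nonempty proper subsets of $\{1,\dots,d\}$. The operator $v^{S'}$ acts on $F_S$ by applying $\operatorname{ad}v$ to the entries $\pi x_i$, according to the Leibniz rule. Since $[v,[v,A]]=0$, we have $(v^{S'})^dF_S=0$. All these operators commute, and (8) completes the proof. $\square$

Consider the variety of Lie algebras with one derivation $D$ defined by those $V$-identities of $\mathcal M$ which involve a single variable $v$. Let $\Phi$ be its free algebra on $x_1,x_2,\dots$, and $\Phi_m$ the part multilinear in $x_1,\dots,x_m$. This is a finitely generated module over $k[t_1,\dots,t_m]$, where $t_i$ substitutes $Dx_i$ for $x_i$. For $\phi\in\Phi_m$, let $\operatorname{Sp}\phi\subset k^m$ be the zero set of its annihilator.

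Let $G$ be the algebra of this variety with generators $x_{\lambda,n,i}$, where $\lambda\in k$ and $n,i\ge1$, and relations $(D-\lambda)^nx_{\lambda,n,i}=0$. It is graded by the generalized eigenspaces of $D$. The quotients $\Phi_m/\sum_i(t_i-\lambda_i)^n\Phi_m$ occur among its multilinear components. By Krull's intersection theorem,
$$\operatorname{Sp}\phi=\{\lambda:\phi(G_{\lambda_1},\dots,G_{\lambda_m})\ne0\}.$$
By Lemma 6, $G$ satisfies the hypothesis of Theorem 5.

Let $r_0$ be the supremum of the ranks of nonzero monomials in $G$. If $r_0=0$, then $\operatorname{Sp}x_1\subset\{0\}$, so an identity $v^cx=0$ holds on $\mathcal M$. Polarization gives $V^cL=0$, contrary to Theorem 4. Thus
$$r=\min(r_0,d+1)\ge1,\qquad I:=I^r\neq0 .$$

We need a way to pass between $G$ and the members of $\mathcal M$. A *shape* is a multilinear monomial of degree $s\le r+1$. We use the following construction in two versions.

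* In the first version, a point of $k^s$ is *good* if its rank is at least $r$.
* In the second version, used only when $r\le d$ (so that $r=r_0$), a good point must also have coordinate sum zero.

A system $\mathfrak b$ of ideals $\mathfrak b_s\subset k[t_1,\dots,t_s]$, $s\le r+1$, is *regular* if none of them has a good zero. Products of regular systems are regular. Given $L$ and $v$, take the span of all values of the expressions $p\psi$, with $D=v$, $\psi$ a shape of degree $s$, and $p\in\mathfrak b_s$. We denote it by $X_{\mathfrak b}(L,v)$ in the first version and by $Y_{\mathfrak b}(L,v)$ in the second.

A subspace of $k^s$ defined over $\mathbb Q$ is *bad* if it contains no good point. The smallest rational subspace containing a point has dimension equal to the rank of that point. Hence, in either version, a point of $\operatorname{Sp}\psi$ which is not good lies in a bad subspace. Since $k$ is uncountable, an algebraic set covered by countably many closed sets is covered by finitely many of them. The Nullstellensatz now gives the following principle.

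**(N)** *Let $\mathfrak a$ be an ideal of a polynomial ring, and let $t^{(1)},\dots,t^{(n)}$ be blocks of variables, each of size at most $r+1$. If at every zero of $\mathfrak a$ some block lies in a bad subspace, then $\mathfrak b(t^{(1)})\cdots\mathfrak b(t^{(n)})\subset\mathfrak a$ for some regular $\mathfrak b$.*

**Lemma 7.** *The following statements hold, with all choices independent of the member of $\mathcal M$ and of $v\in V$.*

*(a) $I_0\subset Y_{\mathfrak b}(G,D)$ for every regular $\mathfrak b$.*

*(b) For every regular $\mathfrak b$ there is a regular $\mathfrak c\subset\mathfrak b$ such that $[X_{\mathfrak c},L]\subset X_{\mathfrak b}$, respectively $[Y_{\mathfrak c},Y_{\mathfrak c}]+AY_{\mathfrak c}\subset Y_{\mathfrak b}$.*

*(c) $V^cY_{\mathfrak b}=0$ for some $c$ and some regular $\mathfrak b$.*

*(d) If a multilinear $g$ vanishes on $I$, then it vanishes on $\sum_{v\in V}X_{\mathfrak b}(L,v)$ for some regular $\mathfrak b$.*

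*Proof.* There are finitely many shapes, so we may treat them separately.

(a) Use Lemma 5(b). A polynomial not vanishing at $\lambda$ acts invertibly on $G_{\lambda_1}\otimes\dots\otimes G_{\lambda_s}$.

(b) Let $\mathfrak a$ be the annihilator of $[\psi,x_{s+1}]$ modulo the submodule $X_{\mathfrak b}(\Phi,D)\cap\Phi_{s+1}$. Take a point whose first block is good, and assign its coordinates to the variables as weights. Lemma 5(b), applied in the free Lie algebra, expresses $[\psi,x_{s+1}]$ through shapes whose arguments have good tuples of weights. For each of them choose an element of $\mathfrak b$ not vanishing at that tuple. These elements act as polynomials in sums of the $t_i$. Their product lies in $\mathfrak a$ and does not vanish at our point. So (N) applies.

In the second version the same argument applies to $[\psi,\psi']$, with two blocks. At a zero of $\mathfrak a$ these blocks lie in $\operatorname{Sp}\psi$ and $\operatorname{Sp}\psi'$, and they cannot both be good. Finally, $[a,v]$ commutes with $v$ for $a\in A$. Hence $a$ maps a value of $p\psi$ to a sum of values of $p\psi$ and of the $(\partial p/\partial t_i)\psi$. So $AY_{\mathfrak b^2}\subset Y_{\mathfrak b}$.

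(c) Here $\operatorname{Sp}\psi$ is covered by finitely many rational subspaces of dimension at most $r$. Let $\mathfrak a\subset k[t,t']$ be the annihilator of $\psi$ modulo the $V$-identities of $\mathcal M$ in two variables $v,v'$. Let $(\lambda,\lambda')$ be a zero of $\mathfrak a$. Substituting $v+\sigma v'$ for $v$, we see that $\lambda+\sigma\lambda'\in\operatorname{Sp}\psi$ for all $\sigma\in k$. This line lies in one of our subspaces.

If that subspace is not bad, it is the smallest rational subspace containing some good point, and then $\sum\lambda_i'=0$. By the Nullstellensatz, $\mathfrak b(t)(\sum t_i')^c\subset\mathfrak a$ for some $c$ and some regular $\mathfrak b$. Polarize in $v'$.

(d) Let $\chi=g(\psi_1,\dots,\psi_n)$, where the $\psi_j$ are shapes in disjoint blocks of variables. Let $(\lambda^1,\dots,\lambda^n)$ be a zero of the annihilator of $\chi$ with respect to $n$ variables $v_1,\dots,v_n$. As in (c), every combination $\sum\sigma_j\lambda^j$ lies in $\operatorname{Sp}\chi$.

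Suppose that the $j$-th block of $\lambda^j$ is good for every $j$. Choose the $\sigma_j$ linearly independent over the field generated by all the coordinates. Then every block of $\sum\sigma_j\lambda^j$ is good, contrary to $g(I)=0$. So (N) applies. $\square$

**Lemma 8.** *The ideal $I$ is PI.*

*Proof.* For $r=d+1$ this is Theorem 5. Let $r=r_0\le d$.

We first show that $I_0$ is PI. Take $c$ and $\mathfrak b^{(0)}$ from Lemma 7(c), and define $\mathfrak b^{(0)}\supset\mathfrak b^{(1)}\supset\cdots$ by Lemma 7(b). Let $g$ be a multilinear identity given by Theorem 4 for $c$. Suppose that for every $j$ there are a member of $\mathcal M$ and an element $v_j$ such that $g$ does not vanish on $Y_{\mathfrak b^{(j)}}(L_j,v_j)$.

In a nonprincipal ultraproduct of these members, consider the sequences $(x_j)$ such that, for each $i$, we have $x_j\in Y_{\mathfrak b^{(i)}}(L_j,v_j)$ for almost all $j$. They form an $A$-invariant subalgebra which is killed by $V^c$ and does not satisfy $g$. This is impossible. So, for some $j$, $g$ vanishes on $Y_{\mathfrak b^{(j)}}$ throughout $\mathcal M$. This is a set of identities in one variable $v$, so it holds in $G$. By Lemma 7(a), $g(I_0)=0$.

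Call $x=\psi(u_1,\dots,u_s)$ a *basic element* if $\psi$ is a shape and the $u_i$ are homogeneous with weights of rank $r$. Basic elements span $I$. For any shape $\psi'$, the set $\operatorname{Sp}[\psi,\psi']$ is covered by finitely many rational subspaces of dimension at most $r$. Those which contain a point with first block of rank $r$ project injectively to the first block. Hence there is a constant $n$ with the following property. For each basic $x$, at most $n$ tuples of weights occur as those of $u'_1,\dots,u'_{s'}$ in nonzero brackets $[x,\psi'(u_1',\dots,u'_{s'})]$.

Let $P$ be the ideal of $I$ generated by a basic element $x$. Choose a basis of a complement to the centralizer of $x$ in $I$ consisting of basic elements. By the Poincaré–Birkhoff–Witt theorem, $P$ is spanned by $x$ and by elements $[z,y]$, where $y$ is homogeneous, $z$ is basic and $[x,z]\ne0$. Applying the above property to $x$ and then to $z$, we see that $P$ has at most $1+n^2$ weights. So the graded algebra $I/C_I(P)$, where $C_I(P)$ is the centralizer, has at most $(1+n^2)^2$ weights.

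A set of weights of bounded size admits only finitely many patterns of relations $\lambda+\mu=\nu$. Hence these algebras can be regraded by finitely many finite cyclic groups without changing their zero components. By the theorem of Bahturin and Zaicev [BZ], a Lie algebra graded by a finite group is PI if its neutral component is PI. Applied to direct products, it gives an identity $g_1$ of $I/C_I(P)$ independent of $x$. Then $[g_1(I),x]=0$ for every basic $x$, so $I$ is PI. $\square$

*Proof of Theorem 2.* By Lemmas 8 and 7(d), for some regular $\mathfrak b$ the subspaces $X=\sum_vX_{\mathfrak b}(L,v)$ satisfy a common nonzero multilinear identity. By Lemma 7(b), for every $j$ there is a regular $\mathfrak c$ with $\hat L^{\le j}X_{\mathfrak c}(L,v)\subset X$ for all $v$.

Since $I\neq0$, there is a shape $\psi$ such that $\operatorname{Sp}\psi$ contains a good point. Choose $p$ in $\mathfrak c$ not vanishing at this point. Then $\phi=p\psi$ does not vanish on $\mathcal M$, and $\hat L^{\le j}\phi(L)\subset X$. As $j$ is arbitrary, this contradicts Lemma 2. Hence $\mathcal K$ is PI. $\square$

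## 7. Examples

In this section the ground field is any field of characteristic zero.

**Example 1.** A sum of two solvable Lie algebras satisfies an identity depending only on their derived lengths. In particular, a sum of two nilpotent Lie algebras contains no free subalgebra. This answers [Zu2, Question 4] in characteristic zero.

**Example 2.** Let $L$ be a transitive Lie algebra of formal vector fields, possibly in infinitely many variables, with isotropy subalgebra $L_0$. If $L$ contains a solvable transitive subalgebra $A$, then $L=A+L_0$. So $L$ is PI if and only if $L_0$ is PI.

**Example 3.** Let $R$ be a Rota–Baxter operator of weight one on $L$, and let $L_R$ be the space $L$ with the bracket $[Rx,y]+[x,Ry]+[x,y]$. Both $R$ and $R+1$ are homomorphisms from $L_R$ to $L$, and $L=R(L)+(R+1)(L)$. Hence $L$ is PI whenever $L_R$ is PI and $R(L)$ is solvable.

## 8. Conclusions

We have proved the Lie analogue of Kępczyk's theorem in characteristic zero when one summand has a solvable ideal of finite codimension. The other summand may be any subspace satisfying an identity. Theorem 2 shows, more generally, that the sum property is preserved by extensions with abelian kernel.

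The problem for two arbitrary PI subalgebras remains open. Lemma 6 needs elements acting nilpotently on $A$, and our induction obtains them from abelian ideals. It does not reach infinite-dimensional simple summands, such as Lie algebras of vector fields. The proof also uses characteristic zero throughout and gives no explicit bound for the degree of the identity.
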